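\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\defeq}{\triangleq}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Optimal Variable-to-Fixed Length Codes\\ for Markov Sources}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Tunstall's algorithm builds an optimal variable-to-fixed length code for a memoryless source. Its known efficient extensions to Markov sources are not exactly optimal. We determine the complexity of the exact problem, both when each state has its own dictionary and when one dictionary serves all states.

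For a unifilar source with one dictionary of at most $M$ words per state, we maximize the mean phrase length in time polynomial in $M$ and in the size of the source. For a fixed source, we show that optimal parsing trees agree with those of a weighted Tunstall rule, except at a number of nodes that is bounded independently of $M$. As a consequence, an optimal code can be built and operated in time polynomial in $\log M$. With a single dictionary, the problem is solvable in polynomial time for positive Markov chains of fixed order over a fixed alphabet. It is NP-complete for first-order chains, and also for binary chains of order $O(\log M)$.
\end{abstract}

\begin{IEEEkeywords}
Algorithm, computational complexity, Markov sources, parsing trees, source coding, Tunstall codes
\end{IEEEkeywords}

\section{Problem Statement}
\label{sec:intro}

A unifilar Markov source has a finite state set $\mc{S}$ and a finite alphabet $\mc{A}$. In state $s$ it emits the letter $a$ with probability $p(a|s)$, and moves to a state $sa$ determined by $s$ and $a$. A \emph{dictionary} for state $s$ is a finite set of nonempty words, exactly one of which is almost surely a prefix of the output started at $s$.

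A \emph{variable-to-fixed length (VF) code} of size $M$ assigns to each state a dictionary of at most $M$ words. The encoder cuts the output into phrases, using each time the dictionary of the current state, and sends the index of each phrase with $\lceil\log_2M\rceil$ bits. The decoder knows the initial state and can therefore follow the later ones. If $\ell_1,\ell_2,\ldots$ denote the phrase lengths, the problem is to maximize the \emph{mean phrase length}
\[
\lim_{n\to\infty}\frac1n\sum_{i=1}^n\ell_i ,
\]
which is the same as minimizing the number of bits sent per letter.

\begin{example}{\bf Memoryless Sources}

If there is only one state, the phrases are independent and identically distributed. Tunstall~\cite{Tu} showed that the following rule is then optimal. Start with the one-letter words and, as long as the size allows, replace a most probable word by its one-letter extensions.
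\end{example}

\begin{example}{\bf Sources with Memory}

With several states, one can apply Tunstall's rule at each of them. This ignores the state in which a phrase leaves the source. Consider the binary first-order chain with $p(0|0)=0.9$ and $p(0|1)=0.55$, and let $M=3$. Tunstall's rule selects $\{00,01,1\}$ in both states. The expected phrase lengths are $1.9$ and $1.55$, a fraction $99/137$ of the phrases start in state $0$, and the mean phrase length is $1.8029\ldots$. Now use $\{0,10,11\}$ in state $1$. The expected length there falls to $1.45$, but the fraction rises to $319/395$, and the mean phrase length becomes $1.8134\ldots$.

VF codes for Markov sources were studied by Tjalkens and Willems~\cite{TW}. Savari and Gallager~\cite{SG} and Tabus and Rissanen~\cite{TR} analyzed greedy constructions as $M\to\infty$, and Baer~\cite{Ba} gave a fast implementation of the suboptimal generalized Tunstall rule. Savari~\cite{Sa} obtained asymptotically optimal codes from a conservation of entropy theorem. To our knowledge, no polynomial-time construction of an exactly optimal code was known.
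\end{example}

\begin{example}{\bf A Single Dictionary}

To save storage, one may require all states to share one dictionary. It is natural to apply Tunstall's rule to the stationary word probabilities. However, the law of the state at a phrase boundary depends on the dictionary, so these are not the probabilities that the parser sees. We know of no earlier efficient exact algorithm or hardness result for this version.
\end{example}

\begin{example}{\bf Codes with Several Trees}

Almost instantaneous VF codes switch among several parsing trees even though the source is memoryless. Iwata and Yamamoto~\cite{IY} optimized them by iterating a dynamic program. Dolatabadi, Golin, and Zamani~\cite{DGZ} obtained a polynomial running time through the ellipsoid approach of Golin and Patupat~\cite{GP}. This is the closest algorithmic work, and our first algorithm combines the same two tools.
\end{example}

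We settle the complexity of both versions. Section~\ref{sec:opt} writes the problem with one dictionary per state as a linear program, and Section~\ref{sec:alg} solves it in polynomial time. In Section~\ref{sec:weighted} we show that, for a fixed source, a weighted form of Tunstall's rule is optimal up to a bounded number of nodes. This reduces the running time to a polynomial in $\log M$. Section~\ref{sec:single} shows that the single-dictionary problem is polynomial when the order and the alphabet of the chain are both fixed, and NP-complete when either may grow.

\section{The Optimization Problem}
\label{sec:opt}

Let $K\defeq|\mc{S}|$, $D\defeq|\mc{A}|$, and $\mc{A}_s\defeq\{a:p(a|s)>0\}$. We assume that the probabilities are rational, that the state chain is irreducible, that $M\geq D$, and that
\[
c(s)\defeq|\mc{A}_s|-1\geq1\qquad\text{for all }s .
\]
For a word $w$, let $P_s(w)$ be its probability from state $s$, and let $sw$ be the state it leads to. Only words with $P_s(w)>0$ are considered.

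A \emph{tree at $s$} is a finite, possibly empty, prefix-closed set $T$ of such words, called its \emph{nodes}. Its \emph{leaves} are the words outside $T$ whose proper prefixes all lie in $T$. Dictionaries are exactly the leaf sets of nonempty trees. Define
\[
c_s(T)\defeq\sum_{w\in T}c(sw),\qquad L_s(T)\defeq\sum_{w\in T}P_s(w).
\]
Then $T$ has $1+c_s(T)$ leaves, its expected phrase length is $L_s(T)$, and $|T|\leq c_s(T)$. We call $T$ \emph{admissible} if it is nonempty and $c_s(T)\leq M-1$. The \emph{one-letter tree}, whose only node is the empty word, is admissible. Let $Q_s(T,s')$ be the probability that the phrase ends in state $s'$.

For $h:\mc{S}\to\mathbb{R}$, put
\begin{equation}
\label{eq:R}
R_s(T)\defeq L_s(T)+\sum_{s'}Q_s(T,s')h(s')-h(s).
\end{equation}
Write $\Delta h(s)\defeq\sum_ap(a|s)h(sa)-h(s)$. Adding the nodes of $T$ one at a time gives
\begin{equation}
\label{eq:telescope}
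\sum_{s'}Q_s(T,s')h(s')-h(s)=\sum_{w\in T}P_s(w)\,\Delta h(sw).
\end{equation}
Hence, with $r\defeq1+\Delta h$,
\begin{equation}
\label{eq:additive}
R_s(T)=\sum_{w\in T}P_s(w)\,r(sw).
\end{equation}

Choosing trees is an average-reward Markov decision problem. Its standard linear program~\cite{Pu}, in the variables $g$ and $h$, is
\begin{equation}
\label{eq:LP}
L^*(M)\defeq\min\big\{g:\ R_s(T)\leq g\text{ for all $s$ and all admissible $T$}\big\}.
\end{equation}
It is feasible, and a state minimizing $h$ shows that $g\geq0$. Its value also bounds \emph{adaptive parsers}, which may choose each admissible tree as a function of all the letters already parsed.

\begin{lemma}
\label{thm:verify}
Let $(g,h)$ be feasible for~\eqref{eq:LP}. From any initial state, every adaptive parser satisfies
\[
\limsup_{n\to\infty}\frac1n\sum_{i=1}^n\ell_i\leq g\qquad\text{almost surely.}
\]
If almost surely all but finitely many phrases use a tree with $R_s(T)=g$, then the limit exists and equals $g$.
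\end{lemma}
\begin{proof}
Let $S_i$ and $T_i$ be the state and the tree at the start of phrase $i$. The variables
\[
\ell_i+h(S_{i+1})-h(S_i)-R_{S_i}(T_i)
\]
are bounded martingale differences, so their averages tend to zero almost surely. The terms in $h$ telescope.
\end{proof}

The program~\eqref{eq:LP} has exponentially many constraints. We use the following form of the ellipsoid method~\cite[Theorem 6.4.9 and Lemma 6.5.15]{GLS}. Suppose that a polyhedron in $\mathbb{R}^N$ is defined by inequalities of at most $\beta$ bits each, and that an oracle returns a violated inequality of this size for any rational point outside it. Then a linear program over the polyhedron with a finite optimum can be solved in oracle-polynomial time. Within the same bound, one finds an optimal dual solution supported on inequalities returned by the oracle.

\begin{lemma}
\label{thm:oracle}
Suppose that an oracle, given $s$ and a rational $h$, returns an admissible tree maximizing $R_s$, whose data $L_s(T)$ and $Q_s(T,\cdot)$ have at most $\beta$ bits. With time and number of oracle calls polynomial in $K$ and $\beta$, one finds an optimal solution $(g,h)$ of~\eqref{eq:LP}, a nonempty set $\mc{S}_0\subset\mc{S}$, and admissible trees $T_s$ such that
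\[
R_s(T_s)=g,\qquad Q_s(T_s,\mc{S}_0)=1\qquad\text{for all }s\in\mc{S}_0 .
\]
If~\eqref{eq:LP} has an optimal solution with $\|h\|_\infty<H_0$, for a fixed integer $H_0$, then the oracle is needed only for $\|h\|_\infty\leq H_0$.
\end{lemma}
\begin{proof}
Calling the oracle at each state separates the constraints of~\eqref{eq:LP}. We thus obtain an optimal $(g,h)$ and optimal dual multipliers $z(s,T)\geq0$. These sum to one and satisfy
\begin{equation}
\label{eq:balance}
\sum_Tz(s',T)=\sum_{s,T}z(s,T)\,Q_s(T,s')\qquad\text{for all }s' .
\end{equation}
Let $\mc{S}_0$ consist of the states having a positive multiplier, and choose $T_s$ with $z(s,T_s)>0$. Complementary slackness gives $R_s(T_s)=g$. For $s'\notin\mc{S}_0$ the left side of~\eqref{eq:balance} vanishes, so $Q_s(T_s,s')=0$.

For the last assertion, add the constraints $|h(s)|\leq H_0$. By continuity, the new polyhedron is defined by these constraints and by those the oracle can return. The optimal value is unchanged. Some optimal solution satisfies the added constraints strictly, so their multipliers vanish and~\eqref{eq:balance} still holds.
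\end{proof}

\begin{remark}
Neither proof uses the tree structure. Both lemmas apply to any decision process with finitely many states and actions, in which an action yields a bounded nonnegative reward with mean $L_s(T)$ and a next state with law $Q_s(T,\cdot)$. We use this in Section~\ref{sec:single}.
\end{remark}

\section{An Algorithm for Computing $L^*(M)$}
\label{sec:alg}

It remains to maximize~\eqref{eq:additive} for a given $h$. The function $r$ may be negative at some states, so a node can be worth adding only because of its descendants. Backward induction over the size of the tree handles this.

For an integer $m\geq0$, let $V(s,m)$ be the maximum of $R_s(T)$ over all trees with $c_s(T)\leq m$. Let $W(s,m)$ be the same maximum over nonempty trees, with value $-\infty$ if $m<c(s)$.

\begin{lemma}
\label{thm:dp}
We have $V(s,m)=\max\{0,W(s,m)\}$ and, for $m\geq c(s)$,
\[
W(s,m)=r(s)+\max\Big\{\sum_{a\in\mc{A}_s}p(a|s)V(sa,m_a):\ m_a\geq0,\ \sum_am_a\leq m-c(s)\Big\}.
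\]
The values $W(s,M-1)$, and trees attaining them, can be computed with $O(KDM^2)$ arithmetic operations.
\end{lemma}
\begin{proof}
A nonempty tree at $s$ consists of the empty word and, for each $a\in\mc{A}_s$, an arbitrary tree at $sa$ prefixed by $a$. The recursion follows from~\eqref{eq:additive}. Since $c(s)\geq1$, its right side involves only budgets smaller than $m$. To evaluate the maximum, order the letters and store the best partial sum for each initial segment of letters and each budget. There are $O(KDM)$ such entries, and each takes $O(M)$ operations.
\end{proof}

Lemmas~\ref{thm:oracle} and~\ref{thm:dp} give the following procedure.

\begin{center}
\begin{minipage}{13cm}
\rule{\textwidth}{0.5pt}
Algorithm: Construct an optimal VF code of size $M$\\[-0.2cm]
\rule{\textwidth}{0.5pt}
\begin{enumerate}
\item Solve~\eqref{eq:LP} and its dual, using Lemma~\ref{thm:dp} as the oracle.
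\item Give each state $s\in\mc{S}_0$ the tree $T_s$ of Lemma~\ref{thm:oracle}.
\item Give each other state the one-letter tree.
\end{enumerate}
\rule{\textwidth}{0.5pt}
\end{minipage}
\end{center}

\begin{theorem}
\label{thm:main}
The algorithm runs in time polynomial in $M$ and in the bit length of the source description. From every initial state, its code has mean phrase length $L^*(M)$ almost surely. No adaptive parser with dictionaries of at most $M$ words does better.
\end{theorem}
\begin{proof}
Let $q$ be a common denominator of the source probabilities. The leaves of an admissible tree have length less than $M$. Hence $L_s(T)$ and $Q_s(T,s')$ are multiples of $q^{-M}$ bounded by $M$. The numbers occurring in Lemma~\ref{thm:dp} likewise have length polynomial in $M$, $\log q$, and the length of $h$. This proves the bound on the running time.

Outside $\mc{S}_0$ the parser reads one letter at a time. By irreducibility, it almost surely reaches a phrase boundary in $\mc{S}_0$. All later phrases start in $\mc{S}_0$ and use a tree with $R_s(T_s)=L^*(M)$. Both remaining claims now follow from Lemma~\ref{thm:verify}.
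\end{proof}

\begin{remark}
Theorem~\ref{thm:main} also holds if some, but not all, states have $c(s)=0$. For each budget, evaluate the recursion in order of increasing distance to a state with $c(s)\geq1$. Irreducibility rules out a cycle of states with $c(s)=0$, so leaves have length at most $KM$.
\end{remark}

\section{Weighted Tunstall Trees}
\label{sec:weighted}

In this section the source is fixed and $M$ grows. All constants depend on the source alone. Let $p_{\min}$ and $p_{\max}<1$ be the smallest and largest positive letter probabilities, and let $\mathsf{H}>0$ be the entropy rate.

We need a form of the conservation of entropy (cf.~\cite{Sa}). Let $\eta(s)$ be the entropy of $p(\cdot|s)$. By the chain rule, the entropy of the leaf reached in $T$ is
\[
H_s(T)=\sum_{w\in T}P_s(w)\,\eta(sw).
\]
By irreducibility, $\eta-\mathsf{H}=\Delta\phi$ for some function $\phi$. Applying~\eqref{eq:telescope} to $\phi$, we obtain a constant $C_1$ such that, for every tree,
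\begin{equation}
\label{eq:entropy}
|H_s(T)-\mathsf{H}\,L_s(T)|\leq C_1 .
\end{equation}

Although $L^*(M)$ grows like $\log M$, the value of ending a phrase in one state rather than another stays bounded.

\begin{lemma}
\label{thm:bias}
There is an integer $H_0$ such that, for every $M$, some $h$ with $\|h\|_\infty<H_0$ satisfies
\begin{equation}
\label{eq:bellman}
\max_{T\text{ admissible}}R_s(T)=L^*(M)\qquad\text{for all }s .
\end{equation}
\end{lemma}
\begin{proof}
In a finite decision process in which each state can be reached from every other, the average-reward optimality equation has a solution with constant gain $g$~\cite[Sections 8.3 and 9.1]{Pu}. The one-letter trees show that our process has this property. Thus $\max_TR_s(T)=g$ for all $s$. By Lemma~\ref{thm:verify} and Theorem~\ref{thm:main}, $g=L^*(M)$.

Let $s^+$ and $s^-$ maximize and minimize $h$, and put $\Omega\defeq h(s^+)-h(s^-)$. It suffices to bound $\Omega$ for large $M$. The equation at $s^+$, together with~\eqref{eq:entropy}, gives
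\begin{equation}
\label{eq:upper}
g\leq(\log M+C_1)/\mathsf{H}.
\end{equation}

Choose a constant $j$ such that the chain, started anywhere, visits any given state within $j$ steps with probability at least $1/2$. Put $\theta\defeq D^j/(Mp_{\min})$, which is less than one for large $M$. The leaves of the tree $\{w:P_{s^-}(w)>\theta\}$ have probabilities in $(\theta p_{\min},\theta]$. There are therefore at most $M/D^j$ of them, and their entropy is at least $\log(1/\theta)$.

Extend each leaf until the state is $s^+$ or $j$ further letters have been read. The resulting tree is admissible, and its phrase ends in $s^+$ with probability at least $1/2$. By~\eqref{eq:R} and~\eqref{eq:entropy},
\[
g\geq\big(\log(1/\theta)-C_1\big)/\mathsf{H}+\Omega/2 .
\]
Comparison with~\eqref{eq:upper} bounds $\Omega$.
\end{proof}

For the rest of this section, let $h$ be any function with $\|h\|_\infty\leq H_0$. Define the \emph{weight} of a state by
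\[
\gamma(s)\defeq\sup_{T\neq\emptyset}\frac{R_s(T)}{c_s(T)},
\]
where the size of $T$ is not restricted.

\begin{lemma}
\label{thm:index}
There are positive constants $\gamma_0$, $\gamma_1$, and $B$, independent of $h$, such that $\gamma_0\leq\gamma(s)\leq\gamma_1$ and the supremum is attained by a tree $\mc{B}_s$ with $c_s(\mc{B}_s)\leq B$.
\end{lemma}
\begin{proof}
We have $|R_s(T)-L_s(T)|\leq2H_0$. The tree whose leaves all have length $2H_0+1$ therefore shows that $\gamma(s)\geq\gamma_0\defeq D^{-2H_0-1}$. By~\eqref{eq:entropy},
\begin{equation}
\label{eq:psi}
R_s(T)\leq\psi(c_s(T)),\qquad\psi(c)\defeq2H_0+\frac{\log(1+c)+C_1}{\mathsf{H}} .
\end{equation}
Take $\gamma_1\defeq\max_{c\geq1}\psi(c)/c$, and choose an integer $B$ such that $\psi(c)/c<\gamma_0$ for $c>B$. Only finitely many trees have $c_s(T)\leq B$.
\end{proof}

We call $\mc{B}_s$ the \emph{block} of $s$. The \emph{weighted Tunstall rule} at state $s$ starts with the empty tree and repeats the following step.
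\begin{quote}
Select a leaf $w$ with the largest \emph{score} $P_s(w)\gamma(sw)$. If adding the nodes $w\mc{B}_{sw}$ results in at most $M$ leaves, add them. Otherwise stop.
\end{quote}
Ties may be broken in any way. Let $G_s$ be the final tree, and let $\lambda>0$ be the score at which the rule stopped. If $h$ is constant and all letters are possible in every state, each block is a single node and we recover Tunstall's rule.

\begin{theorem}
\label{thm:structure}
There is a constant $C$ with the following property. For every $M$, take $h$ as in Lemma~\ref{thm:bias}. Then some optimal VF code of size $M$ uses, at each state $s$, a tree that differs from $G_s$ in at most $C$ nodes.
\end{theorem}

The proof rests on two lemmas. The first shows that $G_s$ maximizes a Lagrangian. Nested families of Lagrangian-optimal trees, ordered by a ratio, are familiar from classification trees~\cite{BFOS}, tree-structured source coding~\cite{CLG}, and optimal stopping~\cite{NT}. The use of maximum-ratio blocks goes back to Horn~\cite{Ho}.

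Fix $s$, and drop it from $G_s$, $R_s$, and $c_s$. The sum~\eqref{eq:additive} and the sum defining $c$ make sense for any finite set $X$ of words. We put
\[
F(X)\defeq R(X)-\lambda\,c(X).
\]

\begin{lemma}
\label{thm:lagrange}
Every block of $G$ was attached at a leaf of score at least $\lambda$. The tree $G$ maximizes $F$ over all trees at $s$, and $M-1-B<c(G)\leq M-1$.
\end{lemma}
\begin{proof}
For any state $u$ and any leaf $x$ of $\mc{B}_u$, we have $P_u(x)\gamma(ux)\leq\gamma(u)$. Otherwise, attaching $x\mc{B}_{ux}$ would raise the ratio of $\mc{B}_u$. Thus no new leaf has a larger score than the leaf it replaces. The selected scores are nonincreasing, which proves the first claim.

Let $T$ be any tree. The set $T\setminus G$ is a disjoint union of trees attached at leaves of $G$. These leaves have score at most $\lambda$, so $F(T\setminus G)\leq0$.

Next, let $Y=w\mc{B}_{sw}$ be a block of $G$, attached with score $\rho\geq\lambda$. Then $R(Y)=\rho\,c(Y)$. The set $Y\cap T$ is a possibly empty tree attached at $w$, so $R(Y\cap T)\leq\rho\,c(Y\cap T)$. Subtracting gives $F(Y\setminus T)\geq0$. Summing over the blocks gives $F(G\setminus T)\geq0$, and hence $F(T)\leq F(G)$.

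The bounds on $c(G)$ hold because the next block did not fit.
\end{proof}

Each node $w$ of $G$ lies at most $B$ letters below the start of its block. Lemma~\ref{thm:lagrange} therefore gives
\begin{equation}
\label{eq:floor}
P_s(w)\geq p_{\min}^{B}\,\lambda/\gamma_1\qquad\text{for all }w\in G .
\end{equation}

The second lemma passes from the Lagrangian to the exact size constraint. Its last step is an exchange argument of the kind used for proximity bounds in knapsack problems (see, e.g.,~\cite{EW}).

\begin{lemma}
\label{thm:proximity}
There is a constant $C$, independent of $h$ and $M$, such that some admissible tree maximizing $R$ differs from $G$ in at most $C$ nodes.
\end{lemma}
\begin{proof}
If $M\leq B$, all the trees concerned have fewer than $B$ nodes. Assume $M>B$, so that $G$ is admissible. Among the admissible maximizers of $R$, choose $T$ with $|T\triangle G|$ smallest. Since $R(T)\geq R(G)$, Lemma~\ref{thm:lagrange} yields
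\begin{equation}
\label{eq:gap}
0\leq F(G)-F(T)\leq\lambda\big(c(T)-c(G)\big)<\lambda B .
\end{equation}

Split $T\triangle G$ into \emph{pieces}. For each leaf $w$ of $G$ that lies in $T$, the nodes of $T$ with prefix $w$ form an \emph{added} piece. For each leaf $w$ of $T$ that lies in $G$, the nodes of $G$ with prefix $w$ form a \emph{removed} piece. The pieces are attached at distinct leaves of $T\cap G$, so the union of $T\cap G$ with any selection of pieces is a nonempty tree.

Define the \emph{loss} of an added piece $X$ as $-F(X)$, and that of a removed piece $Y$ as $F(Y)$. Each loss is nonnegative because $G$ maximizes $F$. The losses sum to $F(G)-F(T)$, so each is less than $\lambda B$.

We first bound the size of a piece. If $X$ is added at $w$, then $P_s(w)\leq\lambda/\gamma_0$. By~\eqref{eq:psi}, its loss is at least
\[
\lambda\big(c(X)-\psi(c(X))/\gamma_0\big).
\]
Since $\psi$ grows logarithmically, $c(X)$ is bounded by a constant.

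If $Y$ is removed at $w$, replacing $Y$ by $w\mc{B}_{sw}$ in $G$ cannot increase $F$. Hence
\[
\lambda B>F(Y)\geq\big(P_s(w)\gamma(sw)-\lambda\big)\,c_{sw}(\mc{B}_{sw}),
\]
and so $P_s(w)<\lambda(B+1)/\gamma_0$. A node $j$ letters below $w$ has probability at most $p_{\max}^jP_s(w)$. By~\eqref{eq:floor}, the depth of $Y$ is bounded by a constant, and so is $c(Y)$. Let the integer $B_1$ bound the value of $c$ on all pieces.

We now bound the number of pieces. Suppose that there are at least $B_1^2$ of each kind. Then $B_1$ added pieces share a value $c=x$, and $B_1$ removed pieces share a value $c=y$. Delete $y$ of the former from $T$ and restore $x$ of the latter. This leaves $c(T)$ unchanged and does not decrease $F(T)$, so it does not decrease $R(T)$. The new tree is closer to $G$, a contradiction.

Thus one of $c(T\setminus G)$ and $c(G\setminus T)$ is less than $B_1^3$. By~\eqref{eq:gap}, they differ by less than $B$. Therefore $|T\triangle G|<2B_1^3+B$.
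\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
At each state, use the tree given by Lemma~\ref{thm:proximity}. By~\eqref{eq:bellman}, all these trees have $R_s(T)=L^*(M)$. The code is optimal by Lemma~\ref{thm:verify}.
\end{proof}

Lemma~\ref{thm:proximity} allows us to search near $G_s$ without listing the dictionary. Appendix~\ref{app:fast} proves the following consequence.

\begin{corollary}
\label{thm:fast}
For each fixed source, $L^*(M)$ and a description of an optimal VF code of size $M$ can be computed in time polynomial in $\log M$. From this description, each phrase can be encoded and decoded in time polynomial in $\log M$.
\end{corollary}

\section{Single-Dictionary Codes}
\label{sec:single}

We now consider a Markov chain of order $\kappa\geq1$ whose transition probabilities are all positive. Its states are the contexts in $\mc{A}^\kappa$. One nonempty tree $T$, with at most $\lfloor(M-1)/(D-1)\rfloor$ nodes, is used for every phrase.

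Repeating a fixed phrase $\kappa$ times leads from every context to the same one. The chain of contexts at phrase boundaries thus has a unique stationary law, and the mean phrase length $\bar L(T)$ does not depend on the initial context. In the decision problem we are given the transition table, $M$ in unary, and a rational number $g$. We ask whether $\bar L(T)\geq g$ for some $T$.

\begin{theorem}
\label{thm:single}
The single-dictionary problem has the following complexity.
\begin{enumerate}
\item For fixed $D$ and $\kappa$, an optimal dictionary can be found in polynomial time.
\item For $\kappa=1$, the decision problem is NP-complete.
\item For $D=2$, it is NP-complete, even if $\kappa=O(\log M)$.
\end{enumerate}
\end{theorem}

Both reductions use sources close to the uniform one. For the uniform source, Tunstall's rule has many ties. A small amount of memory breaks these ties according to a function that is hard to maximize. The next lemma identifies this function.

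Let $k\geq1$ and $1\leq t<D^k$. Put $M\defeq D^k+(D-1)t$, so that a tree may have $n\defeq(M-1)/(D-1)$ nodes. Let $\Phi:\mc{A}^{2k}\to[-1,1]$ satisfy $\sum_a\Phi(za)=0$ for all $z\in\mc{A}^{2k-1}$. Consider the chain of order $2k-1$ given by
\begin{equation}
\label{eq:perturbed}
p(a|z)\defeq\big(1+\epsilon\,\Phi(za)\big)/D .
\end{equation}
For $U\subset\mc{A}^k$ with $|U|=t$, let $T_U$ consist of $U$ and all words shorter than $k$.

Let $W'$ and $W$ be independent phrases of $T_U$ drawn from the uniform source. Index the letters of $W'W$ so that the last one is $X_0$. Let $X_1,\ldots,X_k$ be further independent uniform letters, and define
\[
\Lambda(U)\defeq\sum_{j=1}^k\E\Big[\one\{X_1^k\in U\}\,\Phi\big(X_{j-2k+1}^{j}\big)\Big].
\]

\begin{lemma}
\label{thm:perturb}
If $0<\epsilon<D^{-k}/(8n(k+1))$, then every optimal tree for~\eqref{eq:perturbed} is of the form $T_U$. Moreover, for every $U$,
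\[
\big|\bar L(T_U)-k-tD^{-k}-\epsilon\Lambda(U)\big|\leq(3k+2)^2\epsilon^2 .
\]
\end{lemma}
\begin{proof}
For the uniform source, a tree with at most $n$ nodes has expected phrase length
\[
L_0(T)=nD^{-k}+\sum_{w\in T}\big(D^{-|w|}-D^{-k}\big)-(n-|T|)D^{-k}.
\]
This is maximized by the trees $T_U$, with value $k+tD^{-k}\leq k+1$. Any other tree omits a word shorter than $k$, contains a word longer than $k$, or has fewer than $n$ nodes. In each case it loses at least $D^{-k}/2$.

Under~\eqref{eq:perturbed}, the probability of each node changes by a factor between $(1-\epsilon)^n$ and $(1+\epsilon)^n$, whatever the context. Hence
\[
|\bar L(T)-L_0(T)|\leq2n\epsilon(k+1)<D^{-k}/4 ,
\]
which proves the first claim.

For the second claim, start from any context and parse three phrases with $T_U$. The third has length $k+1$ if its first $k$ letters form a word of $U$, and length $k$ otherwise. This event is decided after $\tau\leq3k+2$ letters. The likelihood ratio of these letters with respect to the uniform source is $\prod_{i\leq\tau}(1+\epsilon\Phi_i)$, where $\Phi_i$ is the value of $\Phi$ on the window ending at letter $i$. It differs from $1+\epsilon\sum_{i\leq\tau}\Phi_i$ by at most $(3k+2)^2\epsilon^2$.

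Under the uniform source, the $\Phi_i$ are martingale differences. Their sum over the first two phrases has mean zero and is independent of the third phrase, so it contributes nothing. The windows of the remaining $k$ terms do not reach the initial context, because two phrases contain at least $2k$ letters. These terms contribute $\epsilon\Lambda(U)$. The stated estimate therefore holds for the expected length of the third phrase, from every context. Averaging over the stationary law at phrase boundaries completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:single}]
\emph{Part 1.} Enumerate the tree $T^\circ$ formed by the nodes shorter than $\kappa$. For each leaf $u$ of $T^\circ$ of length $\kappa$, also enumerate a bound $n_u$ on the number of nodes with prefix $u$, keeping within the total budget. For fixed $D$ and $\kappa$ there are $O(M^{D^\kappa})$ choices. Fix one of them.

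Each phrase begins with a leaf $u$ of $T^\circ$. Define its \emph{opening} as $u$ if $|u|=\kappa$, and otherwise as the pair consisting of $u$ and the preceding context. The openings are the states of a decision process whose reward is the phrase length. An opening with $|u|<\kappa$ has one action. After an opening with $|u|=\kappa$, the source is in context $u$ regardless of the past. The action there is a possibly empty tree at $u$ with at most $n_u$ nodes.

The law of the next opening is obtained from that of the final context by applying a fixed stochastic matrix $\Pi$. Given a function $h$ on openings, we can therefore find a best action by computing $V$ in Lemma~\ref{thm:dp} for the function $\Pi h$ on contexts. Apply Lemma~\ref{thm:oracle}, and choose arbitrary actions outside $\mc{S}_0$. Together with $T^\circ$, these actions form a single dictionary.

By repeating a fixed phrase, the parser can reach one and the same opening from every opening. That opening belongs to the closed set $\mc{S}_0$, which is thus entered almost surely. By Lemma~\ref{thm:verify}, the dictionary is optimal among those respecting $T^\circ$ and the bounds $n_u$. We return the best result over all choices.

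\emph{Parts 2 and 3.} Given $T$, one computes $\bar L(T)$ by solving a linear system, so both problems are in NP.

For hardness it suffices to construct $\Phi$, with $D^k$ polynomially bounded, together with a number $\Lambda_0$ and an inverse polynomial $\delta$ such that
\begin{equation}
\label{eq:promise}
\max_U\Lambda(U)\geq\Lambda_0+\delta\ \text{ on yes-instances},\qquad
\max_U\Lambda(U)\leq\Lambda_0-\delta\ \text{ on no-instances}.
\end{equation}
Indeed, we then choose an inverse polynomial $\epsilon<\delta/(3k+2)^2$ that satisfies Lemma~\ref{thm:perturb}, and set $g\defeq k+tD^{-k}+\epsilon\Lambda_0$.

For part 2 we reduce from maximum bisection. Given a graph on an even number $D$ of vertices and an integer $m$, this problem asks for a set of $D/2$ vertices with at least $m$ edges to its complement. It is NP-complete, as one sees by adding isolated vertices to an instance of unweighted maximum cut~\cite{GJ}.

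Take the vertices as letters, with $k=1$ and $t=D/2$. Let $\Phi(ab)$ be $1/D$ for adjacent vertices, $-\deg(a)/D$ for $a=b$, and zero otherwise. All row and column sums of $\Phi$ vanish, and
\[
\Pp(X_0=a)=\one\{a\notin U\}/D+t/D^2 .
\]
Therefore
\[
\Lambda(U)=\frac1{D^2}\sum_{a\notin U,\ b\in U}\Phi(ab),
\]
which is $D^{-3}$ times the number of edges leaving $U$. Thus~\eqref{eq:promise} holds with $\Lambda_0=(m-\tfrac12)D^{-3}$ and $\delta=\tfrac12D^{-3}$.

The construction for part 3 is given in Appendix~\ref{app:binary}.
\end{proof}

\section{Remarks}
\label{sec:conc}

The two versions of the problem differ in what the choice of a tree may depend on. With one dictionary per state, the function $h$ prices the effect of a phrase on the future, and the trees can then be optimized separately. With a single dictionary, each node affects both the current phrase and the context in which all other nodes are tested. This interaction is enough to encode cuts and cliques. The gaps in our reductions are inverse polynomial, so they also exclude a fully polynomial approximation scheme unless $\mathrm{P}=\mathrm{NP}$.

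Our algorithms use the ellipsoid method and are not strongly polynomial. The constant in Theorem~\ref{thm:structure} and the degree of the polynomial in Corollary~\ref{thm:fast} depend on the source, and we have not tried to make them small. Finally, part 1 of Theorem~\ref{thm:single} uses the fact that a bounded number of letters determines the state. We do not know the complexity of the single-dictionary problem for a fixed unifilar source without this property.

\appendices

\section{Proof of Corollary~\ref{thm:fast}}
\label{app:fast}

By Lemmas~\ref{thm:oracle} and~\ref{thm:bias}, it suffices to implement the oracle for $\|h\|_\infty\leq H_0$, in time polynomial in $\log M$ and in the length of $h$. The code is then completed with one-letter trees as in Theorem~\ref{thm:main}. Fix the starting state $s$.

The \emph{type} of a word records how often it uses each pair of a state and a letter. The type determines the length of the word, its probability, and its final state. Write $\tau'\to\tau$ if appending a letter to a word of type $\tau'$ gives type $\tau$. This letter is then unique.

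The \emph{profile} of a tree is the vector $(x_\tau)$ counting its nodes of each type. By~\eqref{eq:telescope} and~\eqref{eq:additive}, the quantities $c$, $L$, $Q$, and $R$ are affine functions of the profile. A finitely supported vector of nonnegative integers is the profile of a nonempty tree if and only if the type of the empty word has count one and every other type satisfies
\begin{equation}
\label{eq:profile}
x_\tau\leq\sum_{\tau'\to\tau}x_{\tau'} .
\end{equation}
Indeed, the right side counts the available children of type $\tau$, so the tree can be built one level at a time.

Some leaf of $G_s$ has probability at least $1/M$, and so $\lambda\geq\gamma_0/M$. By~\eqref{eq:floor}, the depth of $G_s$ is $O(\log M)$. The same holds for every tree that differs from $G_s$ in at most $C$ nodes. Hence only $N=(\log M)^{O(1)}$ types are relevant, and the data $L$ and $Q$ of these trees have $O(\log M)$ bits.

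We first compute the profile of $G_s$. The weights and blocks are found by examining a bounded number of trees. Run the weighted Tunstall rule on the counts of nodes and leaves of each type, breaking ties in favor of shorter leaves. Expand all leaves of the selected type at once, or as many as fit before the rule stops. A new leaf has no larger score than the leaf it replaces, and is strictly longer. A type that has been exhausted therefore never reappears, and there are at most $N$ steps.

Next, enumerate the $N^{O(C)}$ integer vectors within $\ell_1$-distance $C$ of this profile. Keep those that are profiles of admissible trees, and return one with the largest value of $R$. By Lemma~\ref{thm:proximity}, this implements the oracle.

It remains to operate a code given by profiles. We do this in the manner of enumerative coding~\cite{Co}. Give the empty word rank one. For each type $\tau$, rank the children counted in~\eqref{eq:profile} first by the type of their parent and then by the rank of their parent. Declare the first $x_\tau$ of them to be nodes, and the others to be leaves. Number the leaves by type and then by rank.

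The rank of a child is the rank of its parent plus an offset that depends only on the two types. The encoder thus updates a type and a rank after each letter, until it reaches a leaf. The decoder recovers the type and rank of the leaf from its number, and retraces these steps using the same offsets. A phrase has $O(\log M)$ letters, so both operations take time polynomial in $\log M$. \qed

\section{Proof of Part 3 of Theorem~\ref{thm:single}}
\label{app:binary}

We reduce from the NP-complete problem of deciding whether a graph on $\nu$ vertices has a clique of size $t$, where $2\leq t\leq\nu$~\cite{GJ}. Let $k$ be the least positive integer with $2^k\geq32k\nu^4$. Then $2^k$ is polynomial in $\nu$, and the order $2k-1$ is $O(\log M)$.

Assign to the vertices $a$ distinct binary words $z_a$ of length $k-2$, each beginning and ending with $0$. Write $a\simeq b$ if $a$ and $b$ are equal or adjacent. Put $\chi(1)\defeq1$ and $\chi(0)\defeq-1$, and define
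\[
\Phi(\xi\,z_a\,1\,1\,z_b\,\xi')\defeq-\chi(\xi)\chi(\xi')
\qquad\text{for }a\simeq b\text{ and }\xi,\xi'\in\{0,1\}.
\]
Let $\Phi$ vanish on all other words of length $2k$. Flipping the first letter, or the last letter, changes the sign of $\Phi$. In particular, $\Phi$ may be used in~\eqref{eq:perturbed}.

We evaluate $\Lambda(U)$. The phrase $W$ equals each $u\notin U$ with probability $2^{-k}$, and each $ux$ with $u\in U$ and $x\in\{0,1\}$ with probability $2^{-k-1}$. Since $\Phi$ is odd in its first letter, we have $\sum_{u\notin U}\Phi(uv)=-\sum_{u\in U}\Phi(uv)$. The term $j=k$ is therefore
\[
2^{-2k}\sum_{u,v\in U}\Big(-\Phi(uv)+\frac12\sum_x\Phi(u_2^k\,x\,v)\Big).
\]
The part of the term $j=k-1$ in which $|W|=k+1$ equals
\[
2^{-2k}\sum_{u,v\in U}\frac12\sum_x\Phi(u\,x\,v_1^{k-1}).
\]

In every remaining case, the window consists of the last $i$ letters of $W'$ for some $1\leq i\leq k-1$, followed by $W$ and $X_1^j$. Condition on $W$ and $X_1^k$. If those $i$ letters were uniform, the conditional expectation of $\Phi$ would vanish. The phrase $W'$ coincides with its first $k$ letters, which are uniform, except with probability $t2^{-k}$. The conditional expectation is thus at most $2t2^{-k}$ in absolute value.

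For a given $j$, this expectation can be nonzero for at most $2\nu^2$ values of $W$. This is because $W$ has one of two lengths and avoids both ends of the window, while the interior of a word in the support of $\Phi$ is determined by $(a,b)$. Each value of $W$ has probability at most $2^{-k}$, and $\Pp(X_1^k\in U)=t2^{-k}$. The remaining cases together contribute at most
\[
k\cdot2t2^{-k}\cdot2\nu^22^{-k}\cdot t2^{-k}\leq2^{-2k}/8
\]
in absolute value. We have shown that
\begin{equation}
\label{eq:kernel}
\Big|2^{2k}\Lambda(U)-\sum_{u,v\in U}J(u,v)\Big|\leq\frac18,
\end{equation}
where
\[
J(u,v)\defeq-\Phi(uv)+\frac12\sum_x\Phi(u_2^k\,x\,v)+\frac12\sum_x\Phi(u\,x\,v_1^{k-1}).
\]

Every word in the support of $\Phi$ has the letters $0110$ at positions $k-1,\ldots,k+2$. The three terms of $J(u,v)$ can thus be nonzero only if $(u_k,v_1)$ equals $(1,1)$, $(0,1)$, and $(1,0)$, respectively. In each sum, only $x=1$ can contribute. Hence $J(u,v)=1$ if $\Phi(uv)=-1$, and $J(u,v)\leq1/2$ otherwise.

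If the graph has a clique of size $t$, let $U$ consist of the words $1z_a1$ for its vertices $a$. The sum in~\eqref{eq:kernel} then equals $t^2$.

Conversely, suppose that $J(u,v)=1$ for all $u,v\in U$. Taking $u=v$ shows that each word of $U$ has the form $1z_a1$. The other pairs show that the corresponding $t$ vertices form a clique. So if there is no such clique, the sum is at most $t^2-1/2$ for every $U$.

It follows that~\eqref{eq:promise} holds with $\Lambda_0=2^{-2k}(t^2-\tfrac14)$ and $\delta=2^{-2k}/8$. \qed

\begin{thebibliography}{99}

\bibitem{Tu} B.~P. Tunstall, ``Synthesis of noiseless compression codes,'' Ph.D. dissertation, Georgia Institute of Technology, 1967.

\bibitem{TW} T.~J. Tjalkens and F.~M.~J. Willems, ``Variable to fixed-length codes for Markov sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~33, no.~2, pp.~246--257, 1987.

\bibitem{SG} S.~A. Savari and R.~G. Gallager, ``Generalized Tunstall codes for sources with memory,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, no.~2, pp.~658--668, 1997.

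\bibitem{TR} I.~Tabus and J.~Rissanen, ``Asymptotics of greedy algorithms for variable-to-fixed length coding of Markov sources,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~7, pp.~2022--2035, 2002.

\bibitem{Ba} M.~B. Baer, ``Efficient implementation of the generalized Tunstall code generation algorithm,'' in \emph{Proc. IEEE ISIT}, 2009, arXiv:0809.0949.

\bibitem{Sa} S.~A. Savari, ``Variable-to-fixed length codes and the conservation of entropy,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, no.~5, pp.~1612--1620, 1999.

\bibitem{IY} K.~Iwata and H.~Yamamoto, ``AIVF codes based on iterative algorithm and dynamic programming,'' in \emph{Proc. IEEE ISIT}, 2021.

\bibitem{DGZ} R.~H. Dolatabadi, M.~J. Golin, and A.~Zamani, ``A (weakly) polynomial algorithm for AIVF coding,'' arXiv preprint, 2024.

\bibitem{GP} M.~J. Golin and A.~J.~L. Patupat, ``The Markov-chain polytope with applications,'' arXiv preprint, 2024.

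\bibitem{Pu} M.~L. Puterman, \emph{Markov Decision Processes: Discrete Stochastic Dynamic Programming}. Wiley, 1994.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver, \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{BFOS} L.~Breiman, J.~H. Friedman, R.~A. Olshen, and C.~J. Stone, \emph{Classification and Regression Trees}. Wadsworth, 1984.

\bibitem{CLG} P.~A. Chou, T.~Lookabaugh, and R.~M. Gray, ``Optimal pruning with applications to tree-structured source coding and modeling,'' \emph{IEEE Trans. Inf. Theory}, vol.~35, no.~2, pp.~299--315, 1989.

\bibitem{NT} U.~Niesen and A.~Tchamkerten, ``Tracking stopping times through noisy observations,'' \emph{IEEE Trans. Inf. Theory}, vol.~55, no.~1, pp.~422--432, 2009.

\bibitem{Ho} W.~A. Horn, ``Single-machine job sequencing with treelike precedence ordering and linear delay penalties,'' \emph{SIAM J. Appl. Math.}, vol.~23, no.~2, pp.~189--202, 1972.

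\bibitem{EW} F.~Eisenbrand and R.~Weismantel, ``Proximity results and faster algorithms for integer programming using the Steinitz lemma,'' \emph{ACM Trans. Algorithms}, vol.~16, no.~1, 2020.

\bibitem{GJ} M.~R. Garey and D.~S. Johnson, \emph{Computers and Intractability}. Freeman, 1979.

\bibitem{Co} T.~M. Cover, ``Enumerative source encoding,'' \emph{IEEE Trans. Inf. Theory}, vol.~19, no.~1, pp.~73--77, 1973.

\end{thebibliography}

\end{document}
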